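\documentclass[twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\tup}{\bigtriangleup}
\newcommand{\tdown}{\bigtriangledown}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\odd}{odd}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt,topsep=3pt}

\title{Perfect Matchings and Optimal Blocking Bounds in $\Theta_6$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two points of a planar point set are adjacent in its $\Theta_6$-graph if some
equilateral triangle with a horizontal side contains them and no other point of
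the set. We prove that every $\Theta_6$-graph on $n$ points in general position
has a matching of size $\lfloor n/2\rfloor$. This settles a conjecture of Babu,
Biniaz, Maheshwari and Smid (2014). The previous bound, due to Biedl et al.\
(2019), was $(3n-8)/7$. More generally, we show that deleting $k$ vertices from a
$\Theta_6$-graph leaves at most $k+1$ components.

We also prove the conjecture of Biedl et al.\ that at least $n-1$ points are
needed to block all edges of a $\Theta_6$-graph on $n$ points. The previous bound
was $3n/4-2$. All three of our bounds are tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a finite set $P$ of points in the plane and a class of shapes, can the
points be paired up so that each pair lies in a shape that contains no third
point of $P$? If $|P|$ is odd we allow one point to be left over, and in either
case we speak of a \emph{(near-)perfect matching}. For points in general position
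the answer is yes for disks~\cite{Dillencourt} and for axis-parallel
squares~\cite{Abrego}. It is no for equilateral triangles of one fixed
orientation: here $\lceil (n-1)/3\rceil$ pairs can always be found among $n$
points, and this bound is tight~\cite{Babu}.

This paper deals with equilateral triangles of two opposite orientations, the
\emph{upward} triangles $\tup$ and the \emph{downward} triangles $\tdown$, both
with a horizontal side. The \emph{$\Theta_6$-graph} $G(P)$ has vertex set $P$,
and $p,q\in P$ are adjacent if some closed upward or downward triangle meets $P$
exactly in $\{p,q\}$. Unless stated otherwise, point sets are in \emph{general
position}, by which we mean that no two points lie on a line parallel to a side
of these triangles.

Two conjectures about these graphs motivate our work. The first says that the
second orientation is enough to restore the behaviour of disks and squares.

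\begin{conjecture}[Babu et al.~\cite{Babu}]\label{conj:matching}
For every set $P$ of $n$ points, $G(P)$ has a matching with $\lfloor n/2\rfloor$ edges.
\end{conjecture}

A point set $B$ \emph{blocks} $G(P)$ if every upward or downward triangle that
contains exactly two points of $P$ has a point of $B$ in its interior. Let
$\beta(n)$ be the least size of a set that blocks some $\Theta_6$-graph on $n$
points.

\begin{conjecture}[Biedl et al.~\cite{Biedl}]\label{conj:blocking}
For every $n\ge 1$ we have $\beta(n)\ge n-1$.
\end{conjecture}

Biedl, Biniaz, Irvine, Jain, Kindermann and Lubiw~\cite{Biedl} showed that the
two conjectures are equivalent. They also proved that there is always a matching
of size at least $(3n-8)/7$, and that $3n/4-2\le\beta(n)\le n-1$. To our knowledge
these bounds have not been improved since. We prove both conjectures.

\begin{theorem}\label{thm:matching}
Let $P$ be a set of $n$ points. For every $S\subseteq P$, the graph
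$G(P)\setminus S$ has at most $|S|+1$ connected components. Consequently, $G(P)$
has a matching of size $\lfloor n/2\rfloor$.
\end{theorem}

\begin{theorem}\label{thm:blocking}
For every $n\ge 1$ we have $\beta(n)=n-1$.
\end{theorem}

Both theorems are derived in Section~\ref{sec:consequences} from the following
bound on independent sets.

\begin{theorem}\label{thm:independent}
If $Q$ is an independent set of $G(P)$, then $|Q|\le |P\setminus Q|+1$.
\end{theorem}

Points on a vertical line, whose $\Theta_6$-graph is a path, show that the bounds
in Theorems~\ref{thm:matching} and~\ref{thm:independent} cannot be improved.

We prove Theorem~\ref{thm:independent} in Section~\ref{sec:independent}. Instead
of counting faces, as is done in~\cite{Biedl}, we partition $P$ in two ways into
paths of $G(P)$ that run from left to right. One partition comes from sweeping a
horizontal line upward, the other from sweeping it downward. On any path, the
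vertices in $Q$ outnumber the others by at most one. We show that, with one
exception per partition, each path on which they do so can be charged to its own
path on which they are in the minority. Section~\ref{sec:additional} gives some
further consequences, including a version for points that are not in general
position.

\subsection{Background}\label{subsec:background}

\para{$\Theta_6$-graphs.}
These graphs go back to Clarkson~\cite{Clarkson} and Keil~\cite{Keil}, who
defined them by cones. The lines through a point $p$ at angles $0^\circ$,
$60^\circ$ and $120^\circ$ cut the plane into six cones $C_1^p,\dots,C_6^p$,
numbered counterclockwise from the positive $x$-direction. In each cone, $p$ is
joined to the point whose projection onto the bisector of the cone is nearest to
$p$. Bonichon et al.~\cite{Bonichon} showed that the result is the union of two
of Chew's triangular-distance Delaunay graphs~\cite{Chew}, which is the definition
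given above. Each of the two is planar, but their union need not be. They also
related the three cone directions of each half to the three trees of a Schnyder
wood. Our proof is built on one such tree from each half, namely those given by
the vertical cones $C_2$ and $C_5$.

\para{Toughness and blocking sets.}
Dillencourt~\cite{Dillencourt} obtained matchings in Delaunay triangulations by
bounding the number of components that remain after deleting a set of vertices.
Blocking sets were introduced by Aronov et al.~\cite{Aronov}, and Aichholzer et
al.~\cite{Aichholzer} used matchings to bound their size from below. Biedl et
al.~\cite{Biedl} found the converse implication, by choosing one representative
point in each component. Biniaz~\cite{Biniaz} used such representatives to deduce
Dillencourt's theorem from a bound on independent sets, which he proved by
summing angles. The deductions in Section~\ref{sec:consequences}
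follow~\cite{Biedl,Biniaz}; our contribution is the proof of
Theorem~\ref{thm:independent}.

\subsection{Preliminaries}\label{subsec:prelim}

\para{Notation.}
We write $\tup(p,q)$ and $\tdown(p,q)$ for the smallest closed upward and
downward triangles that contain $p$ and $q$. Thus $p$ and $q$ are adjacent in
$G(P)$ exactly if one of these two triangles contains no third point of $P$.

The \emph{height} of a point $p$ is its coordinate $y(p)$, and the words
``higher'' and ``lower'' refer to it. Put
\[
 a(p)=\sqrt3\,x(p)+y(p),\qquad b(p)=\sqrt3\,x(p)-y(p).
\]
Downward triangles are then described by inequalities of the form $a\ge a_0$,
$b\le b_0$, $y\le y_0$. We use two relations:
\begin{align*}
 r\text{ \emph{covers} }p &\iff a(p)<a(r)\text{ and }b(p)>b(r),\\
 p\prec r &\iff a(p)<a(r)\text{ and }b(p)<b(r).
\end{align*}
The first says that $r$ lies in the cone $C_2^p$ above $p$, and it implies that
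$r$ is higher than $p$. The second says that $r$ lies in $C_6^p\cup C_1^p$; we
then say that $p$ is \emph{left} of $r$ and that $r$ is \emph{right} of $p$. Both
relations are transitive. By general position, any two points of $P$ are
comparable in exactly one of them. We say that $v$ is \emph{between} $p$ and $r$
if $p\prec v\prec r$. Note that
\begin{equation}\label{eq:between}
 \text{if $u$ covers $p$ and $r$, then $u$ covers every point $v$ between $p$ and $r$,}
\end{equation}
because $a(v)<a(r)<a(u)$ and $b(v)>b(p)>b(u)$.

\para{Properties of $\Theta_6$-graphs.}
For $p\in P$, let $\up(p)$ be the lowest point of $P$ that covers $p$, and let
$\down(p)$ be the highest point of $P$ that is covered by $p$. Either may fail to
exist. When they exist, they are adjacent to $p$, as witnessed by
$\tdown(p,\up(p))$ and $\tup(p,\down(p))$.

Two reflections preserve $\Theta_6$-graphs. Reflection in a vertical line
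reverses $\prec$ and preserves heights and covering; we call this \emph{mirror
symmetry}. Reflection in a horizontal line preserves $\prec$, reverses heights
and covering, and exchanges $\up$ with $\down$.

The following known fact is needed only in Section~\ref{sec:consequences}.

\begin{lemma}[Babu et al.~\cite{Babu}; see also {\cite[Lemma 1]{Biedl}}]\label{lem:path}
Let $p,q\in P$, and let $T$ be $\tup(p,q)$ or $\tdown(p,q)$. Then $G(P)$ has a
path from $p$ to $q$ all of whose vertices lie in $T$.
\end{lemma}

\para{The Tutte--Berge formula.}
Let $\comp(G)$ be the number of components of a graph $G$, and let $\odd(G)$ be
the number of those with an odd number of vertices.

\begin{theorem}[Tutte~\cite{Tutte}, Berge~\cite{Berge}]\label{thm:tutte}
A maximum matching of a graph $G$ misses exactly
$\max_{S\subseteq V(G)}\bigl(\odd(G\setminus S)-|S|\bigr)$ vertices.
\end{theorem}

\section{Bounding the Size of an Independent Set}\label{sec:independent}

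This section contains the proof of Theorem~\ref{thm:independent}. We first group
the points $v\in P$ into \emph{families} according to the value of $\up(v)$. Each
family is a path of $G(P)$. We then join some of the families end to end to form
longer paths, called \emph{runs}, and apply the charging argument to the runs.

\para{Fronts and families.}
For a real number $t$, let $P_t=\{p\in P: y(p)\le t\}$. The \emph{front} $F_t$
consists of the points of $P_t$ that are not covered by any point of $P_t$; this
is the usual staircase of a plane sweep. Equivalently,
\begin{equation}\label{eq:front}
 p\in F_t\iff y(p)\le t<y(\up(p)),
\end{equation}
where the second inequality is omitted if $\up(p)$ does not exist. No point of
$F_t$ covers another, so $F_t$ is linearly ordered by $\prec$. The terms
\emph{first}, \emph{last}, \emph{predecessor}, \emph{successor},
\emph{consecutive} and \emph{interval} refer to this order.

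For $p\in P$, let $F^+(p)=F_{y(p)}$ and let $F^-(p)=F_{y(p)-\varepsilon}$ for a
sufficiently small $\varepsilon>0$. These are the fronts just after and just
before the sweep reaches $p$. Define
\[
 D(p)=\{v\in P:\up(v)=p\},\qquad
 D_\infty=\{v\in P:\up(v)\text{ does not exist}\}.
\]
The \emph{families} are $D_\infty$ and the nonempty sets $D(p)$. They partition
$P$. Note that $D_\infty$ is the front $F_t$ for large $t$.

\begin{lemma}\label{lem:front}
Fronts have the following properties.
\begin{enumerate}
\item Two points $p\prec r$ of $F_t$ are consecutive in $F_t$ if and only if no
point of $P_t$ is between them.
\item Consecutive points of a front are adjacent in $G(P)$.
\item For $p\in P$, the set $D(p)$ is a (possibly empty) interval of $F^-(p)$,
and $F^+(p)$ arises from $F^-(p)$ by replacing this interval with $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\prec r$ be consecutive in $F_t$. We claim that no $v\in P_t$ satisfies
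both $a(v)>a(p)$ and $b(v)<b(r)$. Suppose otherwise, and take the highest such
$v$. Any point that covers $v$ is higher and satisfies the same two inequalities,
so $v\in F_t$. Then $v$ is comparable with $p$ and $r$ under $\prec$, and the
inequalities force $p\prec v\prec r$, a contradiction.

The two inequalities hold for every point between $p$ and $r$. This proves one
direction of (a), and the other is trivial. They also hold for every point of
$P\setminus\{p,r\}$ in $\tdown(p,r)$, and such a point would belong to $P_t$.
This proves (b).

By~\eqref{eq:front}, $D(p)$ is the set of points of $F^-(p)$ that $p$ covers, and
$F^+(p)=(F^-(p)\setminus D(p))\cup\{p\}$. By~\eqref{eq:between}, $D(p)$ is an
interval. To locate $p$ in the new order, let $v\in D(p)$ and
$z\in F^-(p)\setminus D(p)$. Both $z$ and $p$ lie in $F^+(p)$, so they are
comparable under $\prec$. If $z\prec v$, then $a(z)<a(v)<a(p)$ and hence
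$z\prec p$. If $v\prec z$, then $b(p)<b(v)<b(z)$ and hence $p\prec z$. This proves~(c).
\end{proof}

In particular, each family, read from left to right, is a path of $G(P)$.

\para{Leaning families.}
Consider a family $D(p)$. Since $p$ covers some point, $w=\down(p)$ exists.
Suppose that $w\notin D(p)$. Every $v\in D(p)$ then satisfies $y(v)<y(w)<y(p)$, so
$D(p)\subseteq F^+(w)$ by~\eqref{eq:front}. Hence $w$ is comparable under $\prec$
with every point of $D(p)$. By Lemma~\ref{lem:front}(a), applied to $F^-(p)$, it
is not between two consecutive points of $D(p)$. This leaves two cases. We say
that $D(p)$ \emph{leans left} if $w$ is left of all points of $D(p)$, and that it
\emph{leans right} if $w$ is right of all of them. A family $D(p)$ with
$\down(p)\in D(p)$ does not lean, and neither does $D_\infty$.

The next lemma shows that a leaning family can be attached to the end of another
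family.

\begin{lemma}\label{lem:lean}
Suppose that $D(p)$ leans left. Let $w=\down(p)$, let $v$ be the first point of
$D(p)$, and let $u$ be the predecessor of $v$ in $F^+(w)$. Then $\ell=\up(u)$
exists, and the following hold.
\begin{enumerate}
\item $y(w)<y(\ell)<y(p)$.
\item The point $u$ is the last point of $D(\ell)$. The point $v$ is the
successor of $u$ in $F^-(\ell)$ and the successor of $\ell$ in $F^+(\ell)$.
\item $y(\down(\ell))\ge y(\down(p))$.
\item $D(\ell)$ does not lean right.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w\prec v$ and both lie in $F^+(w)$, the point $u$ exists and
$w\preceq u\prec v$. As $p$ covers $w$ and $v$, it covers $u$
by~\eqref{eq:between}. Thus $\ell$ exists.

(a) We have $\ell\ne p$ because $u\notin D(p)$, so $\ell$ is lower than $p$. It
is higher than $w$ because $u\in F^+(w)$.

(b) A point of $P$ between $u$ and $v$ would be covered by $p$, and so would be
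no higher than $w$. Since $u$ and $v$ are consecutive in $F^+(w)$,
Lemma~\ref{lem:front}(a) shows that there is no such point. By (a)
and~\eqref{eq:front}, both $u$ and $v$ lie in $F^-(\ell)$, so they are consecutive
there. Now $u\in D(\ell)$ and $v\notin D(\ell)$, and the claims follow from
Lemma~\ref{lem:front}(c).

(c) By (b) we have $a(\ell)<a(v)<a(p)$. The point $p$ does not cover $\ell$,
since $\ell$ is higher than $\down(p)$. Therefore $b(\ell)<b(p)$. We obtain
\[
 a(w)\le a(u)<a(\ell)\qquad\text{and}\qquad b(w)>b(p)>b(\ell).
\]
So $\ell$ covers $w$, and $\down(\ell)$ is at least as high as $w$.

(d) Suppose that $D(\ell)$ leans right, and let $w'=\down(\ell)$. Then
$u\prec w'$, and
\[
 a(w')<a(\ell)<a(p)\qquad\text{and}\qquad b(w')>b(u)>b(p).
\]
So $p$ covers $w'$, which gives $y(w')\le y(w)$. Together with (c) this yields
$w'=w$, contradicting $w\preceq u\prec w'$.
\end{proof}

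In the situation of Lemma~\ref{lem:lean}, we say that $D(p)$ \emph{leans on}
$D(\ell)$. We call $uv$ the \emph{link} of $D(p)$, and $v$ its \emph{inner end}.
For families that lean right, the lemma and these definitions carry over by
mirror symmetry; the inner end is then the last point of the family. In both
cases, a link joins two consecutive points of a front, its left endpoint is the
last point of one family, and its right endpoint is the first point of another.
No link has an endpoint in $D_\infty$.

\para{Runs.}
From now on, fix an independent set $Q$ of $G(P)$. Let $H$ be the graph on $P$
whose edges are
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item all pairs of consecutive points of a family, and
\item all links whose inner end belongs to $Q$.
\end{itemize}
Every edge of $H$ joins consecutive points of some front, so $H$ is a subgraph of
$G(P)$. We call the components of $H$ the \emph{lower runs}. Each is a union of
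families, and $D_\infty$ is a lower run by itself.

\begin{lemma}\label{lem:runs}
In $H$, each point has at most one neighbour to its right and at most one to its
left. Hence every lower run is a path that is increasing with respect to $\prec$.
\end{lemma}

\begin{proof}
By mirror symmetry it is enough to consider the right neighbours of a point $u$.
If $u$ is not last in its family, then its only right neighbour is its successor
in the family. If $u$ is last in $D_\infty$, it has none. So let $u$ be last in
$D(\ell)$. An edge from $u$ to the right is either the link of $D(\ell)$, in which
case $D(\ell)$ leans right, or the link of a family that leans left on $D(\ell)$.
By Lemma~\ref{lem:lean}(d), these two cases exclude each other. In the second
case, Lemma~\ref{lem:lean}(b) shows that the neighbour is the successor of $u$ in
$F^-(\ell)$, so it is unique.
\end{proof}

Define the \emph{surplus} of a set $R\subseteq P$ as
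\[
 \sigma(R)=|R\cap Q|-|R\setminus Q|,
\]
and call a run \emph{positive} or \emph{negative} if its surplus is. Since $Q$ is
independent, a path $R$ of $G(P)$ has $\sigma(R)\le 1$. Equality holds only if
both ends of $R$ are in $Q$ and its vertices alternate between $Q$ and
$P\setminus Q$. If neither end is in $Q$, then $\sigma(R)\le-1$.

We will charge a positive run according to its highest point. The first of the
next three lemmas describes that point, and the other two supply negative runs.

\begin{lemma}\label{lem:highest}
Let $R\ne D_\infty$ be a positive lower run, and let $w$ be its highest point.
Then $w=\down(p)$ for some $p\in P$.
\end{lemma}

\begin{proof}
The path $R$ consists of $k\ge1$ families joined by $k-1$ links. Each family has
at most one link, and by Lemma~\ref{lem:lean}(a) no two families lean on each
other. So exactly one family $D(p)$ of $R$ does not contribute a link to $H$.

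We claim that $D(p)$ does not lean. Otherwise, by mirror symmetry, assume that it
leans left, and let $v$ be its first point. Its link is not in $H$, so
$v\notin Q$. By the mirror image of Lemma~\ref{lem:lean}(d), no family leans right
on $D(p)$. Hence $v$ has no left neighbour in $H$, and so it is an end of $R$.
This is impossible, because both ends of a positive run lie in $Q$. The claim
follows, that is, $\down(p)\in D(p)\subseteq R$.

Now let $D(p')$ be any family of $R$. Starting from it, pass repeatedly from the
current family to the one it leans on, as long as the current family is not
$D(p)$. This process stays in $R$. It terminates by Lemma~\ref{lem:lean}(a), so it
reaches $D(p)$. Lemma~\ref{lem:lean}(c) then gives
$y(\down(p'))\le y(\down(p))$. Every point of $D(p')$ is covered by $p'$ and is
therefore no higher than $\down(p')$. Thus $\down(p)$ is the highest point of $R$.
\end{proof}

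\begin{lemma}\label{lem:inQ}
If $q\in Q$ and $D(q)\ne\emptyset$, then $D(q)$ is a negative lower run.
\end{lemma}

\begin{proof}
All points of $D(q)$ are adjacent to $q$, so none is in $Q$. Hence
$\sigma(D(q))<0$, and $D(q)$ does not contribute a link to $H$. Suppose that
another family leans on $D(q)$. By Lemma~\ref{lem:lean}(b) or its mirror image,
the inner end of its link is next to $q$ in $F^+(q)$. This inner end is thus
adjacent to $q$ and not in $Q$, so the link is not in $H$. Therefore no edge of
$H$ leaves $D(q)$.
\end{proof}

\begin{lemma}\label{lem:notinQ}
If the highest point $w$ of a positive lower run $R$ is not in $Q$, then $D(w)$
is nonempty and is a negative lower run.
\end{lemma}

\begin{proof}
Since $R$ is positive and $w\notin Q$, the point $w$ has two neighbours
$q_1\prec w\prec q_2$ in $R$. Both are in $Q$, and both are lower than $w$.

The points $q_1$ and $w$ are consecutive in some front $F_t$, where necessarily
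$t\ge y(w)$. As $y(q_1)<y(w)\le t$, we have $q_1\in F^+(w)$ by~\eqref{eq:front}.
By Lemma~\ref{lem:front}(a), no point of $P_t$ is between $q_1$ and $w$, so $q_1$
is the predecessor of $w$ in $F^+(w)$. In the same way, $q_2$ is its successor. By
Lemma~\ref{lem:front}(c), the sequence
\[
 q_1,\ D(w),\ q_2
\]
is an interval of $F^-(w)$, and hence a path of $G(P)$. Since $Q$ is independent,
$D(w)$ is nonempty and neither of its ends lies in $Q$. So $\sigma(D(w))\le-1$,
and $D(w)$ does not contribute a link to $H$.

Suppose that another family leans left on $D(w)$. By Lemma~\ref{lem:lean}(b), its
link joins the last point of $D(w)$ to $q_2$. But $q_2$ already has the left
neighbour $w$ in $H$, so this link is not in $H$ by Lemma~\ref{lem:runs}. The
same argument with $q_1$ applies to a family that leans right on $D(w)$.
Therefore no edge of $H$ leaves $D(w)$.
\end{proof}

\para{The charging argument.}
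Reflect the whole construction in a horizontal line, keeping the same set $Q$.
The roles of $D(p)$ and $D_\infty$ are taken by
\[
 U(p)=\{v\in P:\down(v)=p\},\qquad
 U_\infty=\{v\in P:\down(v)\text{ does not exist}\},
\]
and we obtain a second partition of $P$ into paths of $G(P)$, the \emph{upper
runs}. Lemmas~\ref{lem:highest}--\ref{lem:notinQ} hold for upper runs, with $U$,
$\up$ and ``lowest'' in place of $D$, $\down$ and ``highest''. We regard a lower
run and an upper run as different objects even if they have the same vertices.

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
To each positive run $R$, other than the lower run $D_\infty$ and the upper run
$U_\infty$, we assign a run $\varphi(R)$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc}
 & $w\in Q$ & $w\notin Q$\\ \hline
$R$ is a lower run with highest point $w$ & upper run $U(w)$ & lower run $D(w)$\\
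$R$ is an upper run with lowest point $w$ & lower run $D(w)$ & upper run $U(w)$
\end{tabular}
\end{center}

We first check that $\varphi(R)$ is a negative run. By symmetry, let $R$ be a
lower run. If $w\notin Q$, this is Lemma~\ref{lem:notinQ}. If $w\in Q$, then
$U(w)\neq\emptyset$ by Lemma~\ref{lem:highest}, so $U(w)$ is a negative upper run
by the reflected form of Lemma~\ref{lem:inQ}.

Next we check that $\varphi$ is injective. The run $\varphi(R)$ determines $w$:
for any of its points $v$, we have $w=\up(v)$ if it is a lower run, and
$w=\down(v)$ if it is an upper run. Knowing whether $w\in Q$, we can read from the
table whether $R$ is a lower or an upper run. Then $R$ is the unique run of that
kind that contains $w$.

So the number of positive runs exceeds the number of negative runs by at most
two. Each positive run has surplus exactly $1$, and each negative run has surplus
at most $-1$. Every point lies in exactly one lower run and one upper run, and
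therefore
\[
 2\bigl(|Q|-|P\setminus Q|\bigr)
 =\sum_{R\text{ lower run}}\sigma(R)+\sum_{R\text{ upper run}}\sigma(R)\le 2.
 \qedhere
\]
\end{proof}

\para{Remark.}
The proof never compares distances. It uses only the three linear orders that
$a$, $b$ and $y$ induce on $P$. By contrast, the proof of the bound $(3n-8)/7$
in~\cite{Biedl} relies on a minimum spanning tree.

\section{From Independent Sets to Matchings and Blocking Sets}\label{sec:consequences}

We now deduce the two conjectures, using the arguments of~\cite{Biedl,Biniaz}
described in Section~\ref{subsec:background}.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Let $S\subseteq P$, and let $Q$ contain exactly one point from each component of
$G(P)\setminus S$. We claim that $Q$ is independent in $G(Q\cup S)$. Otherwise
there are distinct $q,r\in Q$ such that $\tup(q,r)$ or $\tdown(q,r)$ contains no
point of $S$. By Lemma~\ref{lem:path}, $G(P)$ then has a path from $q$ to $r$ that
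avoids $S$, contrary to the choice of $Q$.

Theorem~\ref{thm:independent}, applied to the point set $Q\cup S$, now gives
\[
 \odd(G(P)\setminus S)\le\comp(G(P)\setminus S)=|Q|\le|S|+1.
\]
By Theorem~\ref{thm:tutte}, a maximum matching of $G(P)$ misses at most one
vertex, so it has $\lfloor n/2\rfloor$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
Let $|P|=n$, and let $B$ be a finite set that blocks $G(P)$. Consider the
triangles $\tup(p,q)$ and $\tdown(p,q)$, for distinct $p,q\in P$, that contain no
third point of $P$. Each has a point of $B$ in its interior. There are finitely
many of them, so we can perturb $B$, keeping this property, until $B$ is disjoint
from $P$ and $P\cup B$ is in general position. Then $P$ is independent in
$G(P\cup B)$, and Theorem~\ref{thm:independent} gives $n\le|B|+1$.

The upper bound $\beta(n)\le n-1$ is known~\cite{Biedl}. For example, $n$ points
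on a vertical line are blocked by the $n-1$ midpoints of consecutive pairs.
\end{proof}

\section{Additional Consequences}\label{sec:additional}

\para{The unmatched vertex.}
When $n$ is odd, we have some control over which vertex is left out.

\begin{corollary}
Let $|P|$ be odd and let $i\in\{1,\dots,6\}$. Then $G(P)$ has a matching that
misses only one vertex $p$, and the cone $C_i^p$ contains no other point of $P$.
\end{corollary}

\begin{proof}
Rotation by $60^\circ$ preserves $\Theta_6$-graphs, so assume that $i=2$. Add a
point $z$, in general position, that covers all of $P$. By
Theorem~\ref{thm:matching}, $G(P\cup\{z\})$ has a perfect matching; let $p$ be
the partner of $z$. The other edges of this matching are edges of $G(P)$. A point
of $P$ that covers $p$ would lie in both $\tup(p,z)$ and $\tdown(p,z)$. Since $p$
and $z$ are adjacent, there is no such point.
\end{proof}

\para{Spanning trees.}
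Win~\cite{Win} proved that, for an integer $k\ge3$, a connected graph $G$ has a
spanning tree of maximum degree at most $k$ provided that
$\comp(G\setminus S)\le(k-2)|S|+2$ for all $S\subseteq V(G)$.
Theorem~\ref{thm:matching} gives connectivity (take $S=\emptyset$) as well as
this condition for $k=3$.

\begin{corollary}\label{cor:tree}
Every $\Theta_6$-graph has a spanning tree of maximum degree at most $3$.
\end{corollary}

\para{Degenerate point sets.}
General position cannot simply be dropped from Theorem~\ref{thm:matching}. In a
large patch of a triangular lattice with horizontal rows, no closed upward or
downward triangle contains an interior point of the patch and exactly one other
point. The assumption is unnecessary, however, if further points are allowed on
the boundaries of the triangles.

\begin{corollary}
Every set $P$ of $n$ points in the plane, in general position or not, contains
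$\lfloor n/2\rfloor$ disjoint pairs $\{p,q\}$ such that $\tup(p,q)$ or
$\tdown(p,q)$ has no point of $P$ in its interior.
\end{corollary}

\begin{proof}
Take a sequence of labelled point sets in general position that converges to $P$,
and apply Theorem~\ref{thm:matching} to each. After passing to a subsequence, the
matching is always the same, and so is the orientation of the triangle that
witnesses each of its edges. The triangles $\tup(p,q)$ and $\tdown(p,q)$ depend
continuously on $p$ and $q$. If a point of $P$ were interior to one of the limit
triangles, the same would hold far enough along the sequence, a contradiction.
\end{proof}

\section{Conclusions and Open Problems}

Every $\Theta_6$-graph on $n$ points has a (near-)perfect matching and needs at
least $n-1$ points to be blocked. This determines both extremal quantities
exactly, for every $n$.

The inequality $\comp(G\setminus S)\le|S|+1$ of Theorem~\ref{thm:matching} is the
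standard necessary condition for a Hamiltonian path. We do not know whether every
$\Theta_6$-graph has such a path, that is, whether the $3$ in
Corollary~\ref{cor:tree} can be replaced by $2$. Also, our proof obtains the
matching only through the Tutte--Berge formula. Can a (near-)perfect matching be
built directly from the two sweeps, in $O(n\log n)$ time?

\end{document}
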